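\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GC}{G^{\mathbb{C}}}
\newcommand{\ddb}{\partial\bar{\partial}}

\begin{document}

\title{Ricci forms on $\GC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bielawski's theorem that the Ricci form of a
$G\times G$-invariant K\"ahler metric on $\GC$, with $G$ compact and simple,
can be any invariant closed real $(1,1)$-form. The proof uses no root systems,
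no optimal transport and no weak solutions.
\end{abstract}

\maketitle

\section{Introduction}

We consider K\"ahler metrics on the complexification $\GC$ of a compact Lie
group $G$ which are preserved by left and right translations by $G$. Our
purpose is to give a simpler proof of the main result of Bielawski's paper
\cite{B1}:

\begin{theorema}\label{main}
If $G$ is a compact simple Lie group, then every real closed
$G\times G$-invariant $(1,1)$-form $\gamma$ on $\GC$ is the Ricci form of a
$G\times G$-invariant K\"ahler metric. In particular, one such metric is
Ricci-flat.
\end{theorema}

The Ricci-flat statement extends at once to semisimple groups (Corollary
\ref{semisimple}). For $G=SU(2)$ it goes back to \cite{Can,Ste}.

We know of two proofs of Theorem \ref{main}, both due to Bielawski. The one in
\cite{B1} describes invariant metrics by a Hamiltonian ansatz and arrives, by a
root space calculation, at a degenerate Monge--Amp\`ere equation on a Cartan
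subalgebra. The one in \cite{B2,B3}, which also covers symmetric spaces, passes
through the Monge--Amp\`ere operator of the noncompact dual and its radial
part. In both, the equation is first solved weakly, by a limit of Brenier's
transport potentials \cite{Bre} which are bounded with the help of the inverse
transport problem. Smoothness is then obtained from Caffarelli's regularity
theory \cite{C1,C2,C3,C4}.

Here the geometry comes down to one formula for $\ddb u$. The volume form can
be read off from it, and positivity has to be checked only along $G$, so that
no eigenvalues are computed. This reduces Theorem \ref{main} to:

\begin{theorema}\label{entire}
Let $H$ be a compact subgroup of $O(n)$, $n\geq 2$, which is irreducible on
$\R^n$. For every smooth positive $H$-invariant function $F$ on $\R^n$, the
equation
\begin{equation}\label{MA}
\det D^2u=F
\end{equation}
has a smooth $H$-invariant solution $u:\R^n\to\R$ with positive-definite
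Hessian.
\end{theorema}

This is the smooth case, without a gradient term, of the theorems in
\cite{B2}. We prove it directly in the appendix, by solving the Dirichlet
problem on larger and larger balls. As nothing is assumed about $F$ at
infinity, the difficulty is to bound these solutions independently of the
radius. It turns out that the second derivative test is enough: comparison
with a paraboloid bounds a solution at \emph{one} point of each sphere, and by
symmetry one point controls a whole ball. The only results on \eqref{MA} that
we quote are textbook facts about smooth solutions on bounded domains, namely
solvability on a ball and the classical interior estimates. (Caffarelli's
$C^{2,\alpha}$ theory is itself built on such estimates.)

No result of \cite{B1,B2,B3} is used, but several ideas come from earlier work.
Equation \eqref{MA} on the Lie algebra occurs in \cite[\S5]{B1}. So does a
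version of our formula \eqref{omega}, which serves there to show that
invariant pluriharmonic functions are constant. For a quadratic potential that
formula gives the canonical symplectic form of $T^\ast G$, as in the theory of
adapted complex structures \cite{GS,LS}. Lemma \ref{round} is a quantitative
form of \cite[Lemma 1.1]{B2}, and its proof is the averaging argument familiar
from John's theorem on ellipsoids \cite{John}. Finally, the construction of
entire solutions as limits of solutions of Dirichlet problems is a standard
device; see Chou and Wang \cite{CW} for the case when $F$ and $1/F$ are
bounded.

\section{Notation and conventions}

Functions and forms are smooth. Throughout, $G$ is a compact connected
semisimple Lie group of dimension $n$. We fix an $\Ad G$-invariant inner
product $\langle\;,\;\rangle$ on its Lie algebra $\g$ and extend it
complex-bilinearly. Components are taken in an orthonormal basis of $\g$.

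We identify $G\times\g$ with $\GC$ by the polar decomposition
$$(g,x)\mapsto z=g\exp(ix),$$
and write $\theta=g^{-1}dg$ for the Maurer--Cartan form of the first factor.
The action $z\mapsto azb^{-1}$ of $G\times G$ becomes
$(g,x)\mapsto(agb^{-1},\Ad_bx)$. Hence a $G\times G$-invariant function on
$\GC$ is the same thing as an $\Ad G$-invariant function $u(x)$ on $\g$. We
call such functions \emph{invariant}, and denote by $\nabla u=(D_ju)$ and
$D^2u=(D_{jk}u)$ their Euclidean gradient and Hessian on $\g$.

The Ricci form of a K\"ahler metric is locally $-i\ddb\log\det(g_{j\bar k})$.
Thus any two K\"ahler forms on $\GC$ satisfy
\begin{equation}\label{Ric}
\Ric(\omega')=\Ric(\omega)-i\ddb\log\frac{(\omega')^n}{\omega^n}.
\end{equation}

\section{Invariant K\"ahler potentials on $\GC$}

For a real invariant function $u$ we put $\omega_u=2i\ddb u$. This is a closed
real $G\times G$-invariant $(1,1)$-form. We compare it with $\omega_q$, where
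$q(x)=|x|^2/2$.

\begin{proposition}\label{potential}
We have $\omega_u^n=(\det D^2u)\,\omega_q^n$. If $D^2u$ is everywhere
positive-definite, then $\omega_u$ is a K\"ahler form. In particular $\omega_q$
is one.
\end{proposition}

\begin{proof}
The Maurer--Cartan form of $\GC$ has type $(1,0)$. By the formula for the
differential of $\exp$, it is
\begin{equation}\label{MC}
z^{-1}dz=e^{-i\ad x}\,\theta+\frac{1-e^{-i\ad x}}{\ad x}\,dx
=\theta+i\,dx+(\ad x)(\cdots).
\end{equation}
Since $u$ is constant on adjoint orbits, $\nabla u(x)$ is orthogonal to the
image of $\ad x$. Therefore
$$\langle\nabla u,z^{-1}dz\rangle=\langle\nabla u,\theta\rangle+i\,du.$$
A $(1,0)$-form is determined by its imaginary part, so this form is
$2i\partial u$. Applying $-d$ gives
\begin{equation}\label{omega}
\omega_u=-d\langle\nabla u,\theta\rangle
=\sum_{j,k}D_{jk}u\;\theta^j\wedge dx^k-\sum_jD_ju\;d\theta^j.
\end{equation}
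The last sum involves no $dx^k$, while a nonzero term of $\omega_u^n$ must
contain all $n$ of them. Hence only the first sum contributes, and
$$\omega_u^n=n!\,(\det D^2u)\;
\theta^1\wedge dx^1\wedge\dots\wedge\theta^n\wedge dx^n.$$
This proves the first statement.

Now let $D^2u$ be positive-definite. Then $\omega_u^n$ has no zeros, so the
Hermitian form associated with $\omega_u$ is nondegenerate. Its signature is
therefore constant, and we may compute it at $x=0$. The vector $\nabla u(0)$ is
fixed by $\Ad G$, hence is zero. By \eqref{MC}, the forms
$\zeta^j=\theta^j+i\,dx^j$ are a basis of $(1,0)$-forms at $x=0$, and there
\eqref{omega} reads
$$\omega_u=\frac{i}{2}\sum_{j,k}D_{jk}u(0)\;\zeta^j\wedge\bar{\zeta}^k,$$
which is positive.
\end{proof}

\section{Ricci forms and proof of Theorem \ref{main}}

Let $G$ and $\gamma$ be as in Theorem \ref{main}. The form
$\eta=\Ric(\omega_q)-\gamma$ is real, closed, $G\times G$-invariant and of type
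$(1,1)$. We recall the usual argument showing that it has an invariant
potential. Since $G$ is semisimple, $H^2(\GC,\R)=H^2(G,\R)=0$, and so
$\eta=d\beta$ with $\beta$ real and $\bar{\partial}\beta^{0,1}=0$. Since $\GC$
is Stein, every $\bar{\partial}$-closed $(0,1)$-form on it is
$\bar{\partial}$-exact \cite[\S5.2]{Hor}. Writing $\beta^{0,1}=\bar{\partial}h$
and $f=2\operatorname{Im}h$, we get
$$\Ric(\omega_q)-\gamma=i\ddb f.$$
After averaging over $G\times G$, we may assume that $f$ is invariant.

As $\g$ is simple, $\Ad G$ acts irreducibly on it. Theorem \ref{entire}, proved
in the appendix, gives an invariant function $u$ with $D^2u$ positive-definite
and $\det D^2u=e^f$. By Proposition \ref{potential}, $\omega_u$ is a
$G\times G$-invariant K\"ahler form and $\omega_u^n=e^f\omega_q^n$. By
\eqref{Ric},
$$\Ric(\omega_u)=\Ric(\omega_q)-i\ddb f=\gamma.$$
This proves Theorem \ref{main}.\qed

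\begin{corollary}\label{semisimple}
If $G$ is compact and semisimple, then $\GC$ carries a $G\times G$-invariant
Ricci-flat K\"ahler metric.
\end{corollary}

\begin{proof}
Write $G=(G_1\times\dots\times G_m)/Z$, with the $G_j$ compact and simple and
$Z$ finite and central. The product of the Ricci-flat metrics on the
$G_j^{\mathbb{C}}$ given by Theorem \ref{main} is invariant under translations
by $Z$, and so it descends to $\GC$.
\end{proof}

\appendix

\section{Entire solutions of the real Monge--Amp\`ere equation}

Let $B_r\subset\R^n$ be the closed ball of radius $r$ about the origin, and let
$F$ be smooth and positive on $\R^n$. By a \emph{solution} we mean a smooth
convex function satisfying \eqref{MA}. We need three classical facts.

\begin{itemize}
\item[(a)] \emph{The Dirichlet problem} \cite[Theorem 1.1]{CNS}. There is
exactly one solution $v\in C^\infty(B_r)$ with $v=0$ on $\partial B_r$.

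\item[(b)] \emph{Pogorelov's estimate} (\cite[\S2.3]{DF}; see also
\cite[\S17.6]{GT}). Let $\Omega\subset B_R$ be open and convex, and let
$v\in C^\infty(\overline{\Omega})$ be a solution with $v=0$ on $\partial\Omega$
and $|\nabla v|\leq\Lambda$. Then $|v|\,|D^2v|\leq C$ in $\Omega$, where $C$
depends only on $n,R,\Lambda$ and $F$.

\item[(c)] \emph{The Evans--Krylov and Schauder estimates}
\cite[\S17.4 and \S6.1]{GT}. If $v$ is a solution on $B_r$ with
$\|v\|_{C^2(B_r)}\leq\Lambda$, then $\|v\|_{C^m(B_{r/2})}\leq C$ for every $m$,
where $C$ depends only on $m,n,r,\Lambda$ and $F$.
\end{itemize}

From now on $H$ and $F$ are as in Theorem \ref{entire}. Irreducibility is used
only in the following lemma.

\begin{lemma}\label{round}
Let $u$ be a convex $H$-invariant function on $B_r$. If $n|y|\leq|x|\leq r$,
then $u(y)\leq u(x)$.
\end{lemma}

\begin{proof}
We may assume that $x\neq0$. With $dh$ the Haar probability measure on $H$, we
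have
$$\int_Hhx\,dh=0,\qquad
\int_H\langle hx,y\rangle\,hx\,dh=\frac{|x|^2}{n}\,y.$$
Indeed, the first integral is a fixed vector. The second, as a function of $y$,
is a symmetric operator of trace $|x|^2$ which commutes with $H$. Its
eigenspaces are invariant, so it is a scalar. It follows that
$w(h)=1+n\langle hx,y\rangle/|x|^2$ satisfies $\int w\,dh=1$ and
$\int w(h)\,hx\,dh=y$. Moreover $w\geq0$, because $n|y|\leq|x|$. By Jensen's
inequality, $u(y)\leq\int w(h)\,u(hx)\,dh=u(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entire}]
For each integer $k\geq n$ take the solution on $B_k$ given by (a). By
uniqueness it is $H$-invariant. Adding a constant, we obtain an $H$-invariant
solution $u_k$ with $u_k(0)=0$. Lemma \ref{round} with $y=0$ shows that
$u_k\geq0$.

For each $s>0$ choose positive numbers $a_s,b_s$ with $a_s^n<F<b_s^n$ on $B_s$,
and let $k\geq s$. The function $u_k-a_s|x|^2/2$ has no maximum in the interior
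of $B_s$, since at such a point $0\leq D^2u_k\leq a_sI$ and so $F\leq a_s^n$.
Likewise $u_k-b_s|x|^2/2$ has no interior minimum, since there
$D^2u_k\geq b_sI$. Both functions vanish at the origin. Hence there are points
$x_+,x_-\in\partial B_s$ with
$$u_k(x_+)\geq a_ss^2/2,\qquad u_k(x_-)\leq b_ss^2/2.$$
By Lemma \ref{round}, the second inequality with $s=nr$ gives
\begin{equation}\label{upper}
0\leq u_k\leq M(r):=b_{nr}\,n^2r^2/2\quad\text{on $B_r$, for all $k\geq nr$.}
\end{equation}
By the same lemma, the first inequality with $s=1$ gives $u_k\geq a_1/2$ on
$\partial B_n$. Since $u_k$ is convex and $u_k(0)=0$, this implies
\begin{equation}\label{lower}
u_k(x)\geq\epsilon|x|\quad\text{for $n\leq|x|\leq k$, where $\epsilon=a_1/(2n)$.}
\end{equation}
Neither $M(r)$ nor $\epsilon$ depends on $k$.

Now fix $r\geq n$. Put $c=M(r)+1$ and $R=\max\{r,c/\epsilon\}$, and let
$k\geq n(R+1)$. By \eqref{upper} and \eqref{lower}, the convex set
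$\Omega_k=\{u_k<c\}$ satisfies $B_r\subset\Omega_k\subset B_R$. In particular
it is open and $u_k=c$ on its boundary. For $x\in B_R$ and any unit vector $e$,
convexity and \eqref{upper} give
$$\langle\nabla u_k(x),e\rangle\leq u_k(x+e)-u_k(x)\leq M(R+1).$$
Thus (b) applies to $v=u_k-c$ on $\Omega_k$, with a constant independent of
$k$. Since $|v|\geq1$ on $B_r$, the $u_k$ are bounded in $C^2(B_r)$. By (c)
they are bounded in $C^m(B_{r/2})$ for every $m$.

As $r$ was arbitrary, the Arzel\`a--Ascoli theorem and a diagonal argument give
a subsequence which converges, with all its derivatives, uniformly on compact
subsets of $\R^n$. The limit $u$ is smooth, convex and $H$-invariant, and it
satisfies \eqref{MA}. Its Hessian is nonnegative with determinant $F>0$, and is
therefore positive-definite.
\end{proof}

\begin{remark}
The bounds \eqref{upper} and \eqref{lower} do not follow from the equation and
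the normalisation alone. Suppose that $\R^n=V_1\oplus V_2$ is a nontrivial
orthogonal splitting, with $\dim V_j=n_j$. The functions
$\frac12\bigl(t^{n_2}|x_1|^2+t^{-n_1}|x_2|^2\bigr)$, $t>0$, solve \eqref{MA}
with $F=1$, have minimum $0$ at the origin and are
$O(V_1)\times O(V_2)$-invariant, yet they violate both bounds as $t\to\infty$.
This is the point at which the simplicity of $G$ enters.
\end{remark}

\end{document}
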